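# First-order Rates for Constrained Nonconvex Performative Optimization with State-dependent Markov Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In strategic classification the data form a Markov chain driven by the classifier, and the gradient of the stationary risk contains the derivative of the agents' unknown response. Without a parametric response model, the best known methods are derivative-free. For smooth risks they use $O(d^2\epsilon^{-3})$ samples to reach squared gradient norm $\epsilon$, where $d$ is the number of parameters. We show that first-order rates are attainable when the agents' utilities are strongly concave. If an arbitrarily small random periodic function is added to the published score, one best response of one anonymous agent gives an exactly unbiased estimate of that agent's response Jacobian. The estimate is bounded independently of the size of the perturbation. As a result, $O(m^2\epsilon^{-2})$ samples suffice for constrained nonconvex problems, where $m$ is the number of manipulable features. For strongly convex risks, $N$ samples give excess risk $O(m^2/N)$ and logarithmic regret. We prove a matching lower bound on the excess risk, and show that a learner confined to its model class cannot beat $N^{-1/2}$.

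## 1 Introduction

This paper concerns the problem

$$\min_{\theta\in\Theta} f(\theta),\qquad f(\theta)=\mathbb E_{x\sim\pi_\theta}F(\theta,x). \tag{1}$$

Here $\Theta\subseteq\mathbb R^d$ is closed and convex, $F$ may be nonconvex, and $\pi_\theta$ is the stationary law of a Markov chain whose unknown kernel depends on $\theta$. The function $f$ is called the performative risk [PZMH20].

Roy, Balasubramanian and Ghadimi [RBG22] gave an $O(\epsilon^{-2.5})$ sample bound for (1), with strategic classification as their main application. Their analysis requires $\mathbb E_{\pi_\theta}\nabla_\theta F=\nabla f$. In strategic classification this identity generally fails, because it omits the effect of $\theta$ on $\pi_\theta$. Liu, Li and Wai [LLW24] recovered the missing term by finite differences, at a cost of $\tilde O(d^2\epsilon^{-3})$ samples. The difficulty is that two deployments are observed on different agents, so a difference quotient of width $\delta$ has variance of order $\delta^{-2}$.

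We estimate the missing term with variance that depends on neither $\delta$ nor $d$. The learner publishes a function of the features. Such a function can be perturbed by a negligible amount in value and slope, and by a constant amount in curvature. An agent's reaction to the curvature reveals the derivative we need.

### 1.1 Motivating Example

An agent has a type $\omega=(c,y)$ drawn from an unknown law $P$. The variable $y$ holds the label and the immutable features. The agent chooses the remaining features $u\in\mathbb R^m$ at a private cost $c(u)\in(-\infty,\infty]$.

The learner publishes a score $h_\theta(u)$, such as a neural network. We suppress its dependence on the immutable features. The agent's utility is $h_\theta(u)-c(u)$. As in [LW22, RBG22], in each round a random subset of agents takes a gradient ascent step on this utility. The learner sees only the pair $x=(u,y)$ of a randomly chosen agent.

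For a tilt $p\in\mathbb R^m$, define

$$U_\omega(\theta,p)=\arg\max_u\{h_\theta(u)+\langle p,u\rangle-c(u)\}.$$

Under a fixed score the agent converges to $U_\omega(\theta,0)$, so

$$f(\theta)=\mathbb E_{\omega\sim P}\,F(\theta,U_\omega(\theta,0),y). \tag{2}$$

Write $A=\partial_\theta\nabla_u h\in\mathbb R^{m\times d}$ and $M=\partial_pU_\omega\in\mathbb R^{m\times m}$. Formally,

$$\nabla f=\mathbb E\big[\nabla_\theta F+(MA)^\top\nabla_uF\big].$$

Everything here can be computed from a sample except $M$, which depends on the private cost.

The idea is easiest to see for $m=1$ and a quadratic utility. Add to the score a periodic function made of parabolic arcs of curvature $+a$ and $-a$, with a uniformly random phase. The agent then settles on a concave arc with probability $(1+aM)/2$, however short the arcs are. The learner can see which kind of arc the agent chose, and this one bit gives an unbiased estimate of $M$.

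### 1.2 Preliminaries and Main Contributions

Norms are Euclidean or spectral, and $\Pi_\Theta$ is the projection onto $\Theta$. When $\nabla f$ is $L$-Lipschitz, we use the gradient mapping

$$\mathcal G(\theta)=2L\big(\theta-\Pi_\Theta(\theta-\nabla f(\theta)/(2L))\big).$$

**Definition 1.** A random point $\hat\theta$ is *$\epsilon$-stationary* if $\mathbb E\|\mathcal G(\hat\theta)\|^2\le\epsilon$.

For Lipschitz $f$, the Goldstein subdifferential $\partial_\sigma f(\theta)$ is the convex hull of the Clarke subgradients at points within distance $\sigma$ of $\theta$. A *sample* is one observed pair $(u,y)$, and a *round* is one step of the population. A linear minimization oracle (LMO) minimizes a linear function over $\Theta$.

Our **main contributions** are as follows.

- Theorem 2.1 finds an $\epsilon$-stationary point of (2) with $O(m^2\epsilon^{-2})$ samples, using either projections or $O(\epsilon^{-2})$ LMO calls. Each sample takes $\tilde O(\tau)$ rounds, where $\tau$ is the agents' relaxation time. Nonsmooth risks are also covered.
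- Theorem 2.2 is the exact identity behind this bound. It requires no smoothness of the costs and no density for the population.
- Theorems 2.3 and 2.4 give the optimal rates $m^2/N$ for strongly convex risks and $m/\sqrt N$ for convex risks. They also show that the rate $1/N$ requires publishing scores outside the model class.
- Theorem 2.5 extends the upper bounds to agents with unknown contractive dynamics, who need not optimize anything.

For scale, the credit experiment of [RBG22] has $d=4800$ and $m=3$.

### 1.3 Related Work

| Work | Markov data | Requirement | Rounds |
|---|---|---|---|
| [RBG22] | yes | $\mathbb E_{\pi_\theta}\nabla_\theta F=\nabla f$ | $O(\epsilon^{-2.5})$ |
| [LLW24] | yes | bounded loss | $\tilde O(d^2\epsilon^{-3})$ |
| [HT25, LWYL26, CMJ26] | no | bounded loss variance | $O(d^2\epsilon^{-3})$ |
| This paper | yes | strongly concave utilities; the score may be perturbed | $\tilde O(m^2\epsilon^{-2})$ |

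*Table 1: Cost of an $\epsilon$-stationary point of a smooth performative risk, for a fixed mixing or relaxation time.*

**Performative Optimization.** The derivative-free methods in Table 1 apply to more general distribution maps than ours. With a Lipschitz Hessian, their bound improves to $O(d^2\epsilon^{-9/4})$ [LWYL26]. Other methods fit a parametric distribution map [MPZ21, IYZ21]. Du, Xie and Dong [DXD26] suggest that the dependence on $d$ might be reduced when agents react through few quantities.

**Learning from Best Responses.** Strategic classification was formulated in [HMPW16]. Dong et al. [DRSWW18] treat unknown costs by bandit convex optimization. The methods of [RUW16, MCSRM23] query the same follower repeatedly. Ours never needs to recognize an agent or see one twice.

**Techniques.** Reading elasticities from the bunching of agents at kinks of a schedule is an idea from public economics [Sae10]. Computing the law of a perturbed optimizer from a Jacobian determinant is familiar from objective perturbation [CMS11]. Recovering a matrix from its diagonal in a random basis is the inversion used for classical shadows [HKP20]. The new ingredient here is the perturbation in Section 2.1 and its exact identity. The outer optimization loops are standard and are credited where they are used.

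## 2 Main Results

### 2.1 Methodology

Let $\mu$ be the strong concavity constant of the utilities, and set $a=\mu/2$. For $R>0$, let $T_R$ be the triangle wave of period $4R$ that equals $t$ on $[-R,R]$ and $2R-t$ on $[R,3R]$. Let $T_R'\in\{\pm1\}$ be its right derivative and $\bar T_R$ its primitive of mean zero.

Given $\delta>0$, draw:

- a Haar-distributed orthogonal matrix $Q$ with columns $q_1,\dots,q_m$;
- independent amplitudes $R_1,\dots,R_m$, each the length of a $N(0,\delta^2I_3)$ vector;
- conditionally independent phases $\varphi_j$, uniform on $[0,4R_j)$.

The *ripple* is

$$\rho(u)=\frac1a\sum_{j=1}^m\bar T_{R_j}\big(a\langle q_j,u\rangle+\varphi_j\big). \tag{3}$$

Its gradient is $a$-Lipschitz. With $R=(R_1,\dots,R_m)$, we have $|\rho|\le\|R\|^2/\mu$, $\|\nabla\rho\|\le\|R\|$ and $\mathbb E\|R\|^2=3m\delta^2$. So the ripple and its slope vanish as $\delta\to0$.

**Algorithm 1: Probe at $\theta$, with parameters $r,\delta,n$.**

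1. Draw a ripple $\rho$. Set $\vartheta=\theta+rv$, with $v$ uniform in the unit ball.
2. Publish $h_\vartheta+\rho$ for $n$ rounds, and then observe one sample $(u,y)$.
3. Set $s_j=T_{R_j}'(a\langle q_j,u\rangle+\varphi_j)$ and
$$\hat M=\frac1\mu\sum_{j=1}^m s_j\big(I-(m+2)q_jq_j^\top\big).$$
4. Return $g=\nabla_\theta F+(\hat MA)^\top\nabla_uF$, evaluated at $(\vartheta,u,y)$.

**Algorithm 2: Constrained descent from $\theta_0\in\Theta$, with parameters $K,J,t$.**

1. For $k=0,\dots,K-1$, average $J$ probes at $\theta_k$ to obtain $\bar g_k$, and set
$$S_k(\theta)=\langle\bar g_k,\theta-\theta_k\rangle+L\|\theta-\theta_k\|^2.$$
Let $\theta_{k+1}$ be the minimizer of $S_k$ on $\Theta$. Without a projection, use instead $t$ Frank–Wolfe steps on $S_k$ with step sizes $2/(i+2)$.
2. Return a uniformly random element $\hat\theta$ of $\theta_0,\dots,\theta_{K-1}$.

### 2.2 Assumptions

All objects are measurable in $\omega$, and $f$ is finite.

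**Assumption 2.1 (Constraint set).** $\Theta$ is closed and convex, with diameter $D\le\infty$. We write $\Theta^+$ for its open unit neighborhood.

**Assumption 2.2 (Utilities).** For every type and every $\theta\in\Theta^+$, the function $c-h_\theta$ is proper, lower semicontinuous and $\mu$-strongly convex.

**Assumption 2.3 (Loss and score).** $F$ and $\nabla_uh$ are continuously differentiable in $(\theta,u)$. On $\Theta^+\times\operatorname{dom}c$:

- $\nabla_\theta F$ and $\nabla_uF$ have norm at most $G_\omega$ and are $\ell G_\omega$-Lipschitz in $u$, where $\mathbb E G_\omega^2\le G^2$;
- $A$ has norm at most $B$ and is $\ell B$-Lipschitz in $u$.

**Assumption 2.4 (Dynamics).** In each probe, the observed agent's type has law $P$ and is independent of the past and of the probe's random draws. The agent's features $u$ lie in $\operatorname{dom}c$. For some $C\ge0$ and $\tau\ge1$,

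$$\mathbb E\big[\|u-u^*\|\mid\omega\big]\le e_n:=Ce^{-n/\tau},$$

where $u^*$ is the agent's best response to the published score.

Costs may differ from agent to agent, and may include $\ell_1$ terms and convex constraints. The learner needs only the lower bound $\mu$. The rippled utility is still $\mu/2$-strongly concave, so $u^*$ is unique.

Assumption 2.4 holds for the dynamics of Section 1.1 when features are confined to a convex body of diameter $C$. Suppose that each agent, with probability $\gamma$ per round, takes a projected gradient step of size $\alpha$. If $\alpha$ is at most the inverse smoothness constant of the rippled utility, each step contracts $\|u-u^*\|$ by $1-\alpha\mu/2$. Thus $\tau=2/(\gamma\alpha\mu)$.

Throughout, set

$$\Gamma=G\,(1+2mB/\mu),\qquad \Gamma_\omega=G_\omega(1+2mB/\mu).$$

For $r\in(0,1)$ and $b\in(0,\Gamma]$, a probe has *accuracy $(r,b)$* if

$$\delta=\frac{\mu rb}{2dG\sqrt m},\qquad e_n\le r,\qquad 16\Gamma^2\Big(\ell e_n+\sqrt{2m\mu e_n/\delta}\Big)\le b^2. \tag{4}$$

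With the other constants fixed, $n=O(\tau\log(2+dm/(rb)))$ suffices.

### 2.3 Nonconvex Risks

**Theorem 2.1.** *Let Assumptions 2.1–2.4 hold, let $f(\theta_0)-\inf_\Theta f\le\Delta$, and let $0<\epsilon\le\Gamma^2$. Set $J=\lceil225\Gamma^2/\epsilon\rceil$ and $b=\sqrt\epsilon/15$.*

*(a) Suppose $\nabla f$ is $L$-Lipschitz on $\Theta^+$ and $\epsilon\le L\Delta$. Run Algorithm 2 with probes of accuracy $(r,b)$, where*

$$r=\min\{1/2,\ b/L\},\qquad K=\lceil24L\Delta/\epsilon\rceil.$$

*In the projection-free version, assume $D<\infty$ and take $t=\lceil96L^2D^2/\epsilon\rceil$. Then $\hat\theta$ is $\epsilon$-stationary. The number of samples is*

$$KJ=O\!\left(\frac{L\Delta G^2(1+mB/\mu)^2}{\epsilon^2}\right),$$

*and the projection-free version makes $Kt=O(\epsilon^{-2})$ LMO calls.*

*(b) Suppose $\Theta=\mathbb R^d$ and $0<\sigma\sqrt\epsilon\le\Delta$, with no smoothness assumption on $f$. Then $O(\Delta\Gamma^2\sigma^{-1}\epsilon^{-3/2})$ probes suffice to find $\hat\theta$ with $\mathbb E\operatorname{dist}(0,\partial_\sigma f(\hat\theta))\le\sqrt\epsilon$.*

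**Remark 1.** The exponent in (a) is the optimal one for stochastic first-order methods with i.i.d. data and no strategic behavior [ACD+23]. The derivative-free bound corresponding to (b) is $O(d^2\sigma^{-3}\epsilon^{-3/2})$ [LWYL26].

The proof rests on the next theorem. Define

$$f_\delta(\theta)=\mathbb E\,F(\theta,U_\omega(\theta,p),y),\qquad p\sim N(0,\delta^2I_m)\text{ independent of }\omega.$$

**Theorem 2.2 (One response reveals the Jacobian).** *Let Assumptions 2.1–2.3 hold. Fix $\theta\in\Theta^+$, $\delta>0$ and a type $\omega$. Let $u^*$ be the best response to $h_\theta+\rho$, and put $p=\nabla\rho(u^*)$. Let $\hat M$ and $g^*$ be computed by steps 3–4 of Algorithm 1 at $(\theta,u^*,y)$.*

*(a) $u^*=U_\omega(\theta,p)$, and $p\sim N(0,\delta^2I_m)$.*

*(b) Almost surely, $\mathbb E[\hat M\mid p]=\partial_pU_\omega(\theta,p)$ and $\|\hat M\|\le2m/\mu$.*

*(c) $f_\delta$ is differentiable. If $\omega\sim P$ is independent of the ripple, then $\mathbb Eg^*=\nabla f_\delta(\theta)$ and $\mathbb E\|g^*\|^2\le\Gamma^2$.*

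To handle the Markov dynamics, let $f^r(\theta)=\mathbb Ef(\theta+rv)$, with $v$ uniform in the unit ball.

**Lemma 2.1.** *Under Assumptions 2.1–2.4, a probe of accuracy $(r,b)$ at a point $\theta\in\Theta$ determined by the past returns*

$$g=\nabla f^r(\theta)+\zeta+\nu,$$

*where $\mathbb E[\zeta\mid\text{past}]=0$, $\mathbb E\|\zeta\|^2\le\Gamma^2$, $\mathbb E\|\nu\|^2\le b^2$ and $\mathbb E\|g\|^2\le\Gamma^2$. Moreover, $|f^r-f|\le\Gamma r$, and the observed loss satisfies $|\mathbb EF(\vartheta,u,y)-\mathbb Ef(\theta)|\le3\Gamma r$.*

**Outline of the proof of Theorem 2.1.** The agent's optimality condition defines a bijection of a torus, from the phases the learner draws to the phases at which the agent settles. The density of the latter is a determinant that is affine in each sign $s_j$. Averaging over the signs gives $1$, which is why the tilt $p$ is exactly Gaussian. The coefficient of $s_j$ is $-a\,q_j^\top Mq_j$. Since a Gaussian tilt is independent of the frame, averaging over $Q$ recovers $M$.

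The variance does not depend on $\delta$, so we can take $\delta$ small enough to make the bias negligible. The only price is a logarithmically longer wait. A first-order analysis then applies. Full proofs are in Appendices A and B.

### 2.4 Convex Risks and Lower Bounds

Consider the iteration $\theta_{k+1}=\Pi_\Theta(\theta_k-\eta_kg_k)$ for $k=1,\dots,N$, where $\theta_1\in\Theta$ and $g_k$ is one probe of accuracy $(r,b)$ at $\theta_k$. Its regret on the observed agents is

$$\mathrm{Reg}_N=\sum_{k=1}^N\mathbb EF(\vartheta_k,u_k,y_k)-Nf^*,\qquad f^*=\min_\Theta f.$$

**Theorem 2.3.** *Let Assumptions 2.1–2.4 hold with $D<\infty$, and put $\kappa=Db+5\Gamma r$.*

*(a) If $f$ is convex on $\Theta^+$, take $\eta_k=D/(\Gamma\sqrt N)$ and let $\hat\theta$ be the average of $\theta_1,\dots,\theta_N$. Then*

$$\mathbb Ef(\hat\theta)-f^*\le\frac{\Gamma D}{\sqrt N}+\kappa,\qquad \mathrm{Reg}_N\le\Gamma D\sqrt N+N\kappa.$$

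*(b) If $f$ is $\lambda$-strongly convex on $\Theta^+$, take $\eta_k=2/(\lambda(k+1))$ and let $\hat\theta$ be the average with weights proportional to $k$. Then*

$$\mathbb Ef(\hat\theta)-f^*\le\frac{2\Gamma^2}{\lambda(N+1)}+\kappa,\qquad \mathrm{Reg}_N\le\frac{\Gamma^2\log(N+1)}{\lambda}+N\kappa.$$

A wait of $n=O(\tau\log(2dmN))$ makes $\kappa\le N^{-2}$.

For the lower bounds, agents respond exactly and at once. Learners may be adaptive and randomized. They observe $N$ samples and output $\hat\theta\in\Theta$.

**Theorem 2.4.** *The following bounds hold on instances satisfying Assumptions 2.1–2.4 with $\mu=B=1$, $G\le3$ and $D=2$.*

*(a) Let $m\ge2$, $d=m-1$, $0<\lambda\le1$ and $N\ge(m-1)^2/\lambda^2$. Suppose the learner may publish any scores $H_k$ with $\frac12$-Lipschitz gradients and $\mathbb E\sup_u\|\nabla H_k(u)\|^2\le4$. Then some instance with $\lambda$-strongly convex $f$ has*

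$$\mathbb Ef(\hat\theta)-f^*\ge\frac{(m-1)^2}{350\,\lambda N}.$$

*(b) Let $m=d=1$ and $h_\theta(u)=\theta u$. Suppose the learner publishes only scores $h_\theta$ with $\theta\in\mathbb R$. Then some instance with $\frac12\le f''\le\frac32$ has*

$$\mathbb Ef(\hat\theta)-f^*\ge\frac1{55\sqrt N}.$$

**Remark 2.** On the instances in (a), our probes meet the stated restrictions once $r$ is small. So Theorem 2.3(b) is optimal in $m$, $\lambda$ and $N$ among such learners. Taking $\lambda=(m-1)/\sqrt N$ shows that Theorem 2.3(a) is optimal in $m$ and $N$. By (b) and averaging, a learner who deploys only $h_\theta$ with $\theta\in\Theta$ has regret $\Omega(\sqrt N)$ where ours is $O(\log N)$.

### 2.5 Agents That Do Not Optimize

Suppose now that the learner publishes a feedback policy $\psi:\mathbb R^m\to\mathbb R^m$, such as a recommendation rule. Each agent moves in a compact convex set of diameter at most $C$ according to

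$$u_{i+1}=\Phi_\omega(u_i,\psi(u_i)),$$

where $\Phi_\omega$ is unknown. Observed types are drawn as in Assumption 2.4, and $\psi_\theta$ is a parametrized policy.

**Theorem 2.5.** *Let $\gamma\in(0,1]$. Suppose that $u\mapsto\Phi_\omega(u,\psi_\theta(u)+p)$ is a $(1-\gamma)$-contraction for all $\omega$, $p$ and $\theta\in\Theta^+$, and that $\Phi_\omega$ is $(\gamma/\mu)$-Lipschitz in its second argument. Let $U_\omega(\theta,p)$ be the fixed point, and define $f$ by (2). Suppose Assumptions 2.1 and 2.3 hold with $\psi_\theta$ in place of $\nabla_uh_\theta$ and the state set in place of $\operatorname{dom}c$. Then Theorems 2.1–2.3 hold with $\tau=2/\gamma$, using the probe in Appendix A.3.*

## 3 Discussion

For the populations considered here, not knowing the agents' response costs a factor of order $m^2$ in variance and nothing in the exponent of $\epsilon$.

The result does not cover arbitrary controlled Markov chains. Agents must not interact, and they must settle to within a small fraction of the ripple's wavelength, which excludes persistent noise in their features. Some continuity of the response is also essential to the method. If an agent has only two feasible feature vectors, a score acts through a single number and its curvature is invisible.

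For nonconvex risks we have not proved a lower bound for the product $m^2\epsilon^{-2}$. It also remains open whether the factor $\tau$ in the number of rounds can be made additive, and what rates are possible with a small amount of persistent noise.

## Appendix A. Proofs for the Gradient Estimator

### A.1 Proof of Theorem 2.2

For $w\in\mathbb R^m$, write $T(w)=(T_{R_j}(w_j))_{j\le m}$.

**Lemma A.1.** *Let $W:\mathbb R^m\to\mathbb R^m$ be $\frac12$-Lipschitz, and let $w$ solve $w=\varphi+W(T(w))$. Put $\xi=T(w)$ and $s_j=T'_{R_j}(w_j)$. Given $R$, the vector $\xi$ is uniform on $\prod_j[-R_j,R_j]$, and*

$$\mathbb E[s_j\mid\xi,R]=-\partial_jW_j(\xi).$$

*Unconditionally, $\xi\sim N(0,\delta^2I_m)$.*

*Proof.* Condition on $R$. The map $\Psi(w)=w-W(T(w))$ differs from the identity by a $\frac12$-Lipschitz map, so it is a bi-Lipschitz bijection of $\mathbb R^m$. It commutes with translations by the lattice $\prod_j4R_j\mathbb Z$. It therefore induces a bi-Lipschitz bijection of the quotient torus, on which $\varphi$ is uniform. By the change of variables formula for Lipschitz maps, $w=\Psi^{-1}(\varphi)$ has density $|\det\partial\Psi|$ with respect to the uniform law on the torus.

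Up to a null set, the torus is a union of $2^m$ boxes indexed by $s\in\{\pm1\}^m$. On box $s$, the map $T$ is an isometry onto $\prod_j(-R_j,R_j)$ with Jacobian $\operatorname{diag}(s)$. So, relative to a uniform $\xi$ and independent uniform signs, the pair $(\xi,s)$ has density

$$\det\big(I-\partial W(\xi)\operatorname{diag}(s)\big)=\sum_{\mathcal I\subseteq[m]}(-1)^{|\mathcal I|}\det\big(\partial W(\xi)_{\mathcal I,\mathcal I}\big)\prod_{j\in\mathcal I}s_j.$$

The determinant is positive because $\|\partial W\|\le\frac12$. Its average over $s$ is $1$, so $\xi$ is uniform. The average of its product with $s_j$ is $-\partial_jW_j(\xi)$.

Finally, a coordinate of a uniform point on the sphere of radius $R_j$ in $\mathbb R^3$ is uniform on $[-R_j,R_j]$. Averaging over $R$ therefore makes the $\xi_j$ independent $N(0,\delta^2)$ variables. ∎

Now fix the type and drop it from the notation. We use three facts.

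- **(F1)** $U(\theta,\cdot)$ is $1/\mu$-Lipschitz.
- **(F2)** If $\phi\in C^1$ and $u$ is a best response to $h_\theta+\phi$, then $u=U(\theta,\nabla\phi(u))$.
- **(F3)** $M(p)=\partial_pU(\theta,p)$ is symmetric for almost every $p$.

Facts (F1) and (F3) hold because $U(\theta,\cdot)$ is the gradient of the conjugate of the $\mu$-strongly convex function $c-h_\theta$. Fact (F2) is the optimality condition $\nabla\phi(u)\in\partial(c-h_\theta)(u)$.

*Proof of (a).* By (F2), $u^*=U(\theta,p)$. Condition on $Q$ and put $w=aQ^\top u^*+\varphi$. By (3), $p=QT(w)$. Thus $w$ solves the equation in Lemma A.1 with

$$W(\xi)=aQ^\top U(\theta,Q\xi),$$

which is $\frac12$-Lipschitz by (F1). Hence $p=Q\xi\sim N(0,\delta^2I_m)$ for every $Q$. In particular, $p$ is independent of $Q$.

*Proof of (b).* Lemma A.1 gives $\mathbb E[s_j\mid Q,p]=-a\,q_j^\top M(p)q_j$. For a symmetric matrix $M$ and a uniform unit vector $q$,

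$$\mathbb E[q^\top Mq]=\frac{\operatorname{tr}M}m,\qquad \mathbb E[(q^\top Mq)qq^\top]=\frac{2M+(\operatorname{tr}M)I}{m(m+2)}.$$

Since $Q$ is independent of $p$ and $a/\mu=\frac12$,

$$\mathbb E[\hat M\mid p]=\frac m2\,\mathbb E_q\big[(q^\top M(p)q)\big((m+2)qq^\top-I\big)\big]=M(p).$$

The eigenvalue of $\hat M$ on $q_j$ is $\mu^{-1}\big(\sum_{i\ne j}s_i-(m+1)s_j\big)$. So $\|\hat M\|\le2m/\mu$ for every choice of signs.

*Proof of (c).* Fix a vector $p$, and let $u=U(\theta,p)$ and $u'=U(\theta',p)$. Fact (F2) gives

$$u'=U\big(\theta,\ p+\nabla_uh_{\theta'}(u')-\nabla_uh_\theta(u')\big). \tag{5}$$

By (F1), $\|u'-u\|\le(B/\mu)\|\theta'-\theta\|$. By continuity of $A$, the increment of the tilt in (5) is then $A(\theta,u)(\theta'-\theta)+o(\|\theta'-\theta\|)$.

Consequently, whenever $U(\theta,\cdot)$ is differentiable at $p$, the map $U(\cdot,p)$ is differentiable at $\theta$ with Jacobian $M(p)A$. By Rademacher's theorem this holds for almost every $p$. The function $\theta\mapsto F(\theta,U(\theta,p),y)$ is also $\Gamma_\omega$-Lipschitz. Dominated convergence gives

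$$\nabla f_\delta(\theta)=\mathbb E\big[\nabla_\theta F+(M(p)A)^\top\nabla_uF\big].$$

By (a), the factors $\nabla_\theta F$, $\nabla_uF$ and $A$ in $g^*$ are functions of $(\omega,p)$. By (b), the right side therefore equals $\mathbb Eg^*$, and $\|g^*\|\le\Gamma_\omega$. ∎

### A.2 Proof of Lemma 2.1

The past includes the types of all previously observed agents. Let $g^*$ be the value the probe would return if it saw $u^*$ in place of $u$. Put $\zeta=g^*-\mathbb E[g^*\mid\text{past}]$. Both $\|g\|$ and $\|g^*\|$ are at most $\Gamma_\omega$, which gives the bounds on $g$ and $\zeta$. The remainder $\nu$ has two parts.

*Smoothing error.* By Theorem 2.2, $\mathbb E[g^*\mid\text{past}]=\mathbb E_v\nabla f_\delta(\theta+rv)$. By (F1), $|f_\delta-f|\le G\sqrt m\,\delta/\mu$. For Lipschitz $\phi$, the divergence theorem gives

$$\mathbb E_v\nabla\phi(\theta+rv)=\frac dr\,\mathbb E[\phi(\theta+rv')v'],$$

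with $v'$ uniform on the unit sphere [FKM05]. Applying this to $\phi=f_\delta-f$ yields

$$\big\|\mathbb E[g^*\mid\text{past}]-\nabla f^r(\theta)\big\|\le\frac{dG\sqrt m\,\delta}{r\mu}=\frac b2.$$

*Relaxation error.* Condition on $\omega$, and let $\mathcal E$ be the event that some sign $s_j$ differs at $u$ and $u^*$. The phase $w_j$ of $u^*$ is at distance $R_j-|\xi_j|$ from the nearest corner of $T_{R_j}$. By Lemma A.1, this distance is uniform on $[0,R_j]$ given $R$. Also $\mathbb E[1/R_j]=\sqrt{2/\pi}/\delta\le1/\delta$.

For any $x>0$, the event $\mathcal E$ requires either $\|u-u^*\|>x$ or $R_j-|\xi_j|\le ax$ for some $j$. Hence

$$\mathbb P(\mathcal E\mid\omega)\le\inf_{x>0}\Big(\frac{e_n}x+\frac{m\mu x}{2\delta}\Big)=\sqrt{2m\mu e_n/\delta}.$$

Outside $\mathcal E$, Assumption 2.3 gives $\|g-g^*\|\le2\ell\Gamma_\omega\|u-u^*\|$. In all cases $\|g-g^*\|\le2\Gamma_\omega$. By (4),

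$$\mathbb E\|g-g^*\|^2\le4\Gamma^2\Big(\ell e_n+\sqrt{2m\mu e_n/\delta}\Big)\le\frac{b^2}4.$$

Together, the two parts give $\mathbb E\|\nu\|^2\le b^2$.

Since $f$ is $\Gamma$-Lipschitz, $|f^r-f|\le\Gamma r$. For the last claim, replace $u$ by $u^*$, then $u^*$ by $U(\vartheta,0)$, and then $\vartheta$ by $\theta$. The expected loss changes by at most $Ge_n+G\sqrt m\,\delta/\mu+\Gamma r\le3\Gamma r$. ∎

### A.3 Proof of Theorem 2.5

Draw a second, independent Haar matrix $Q'$ with columns $q_j'$. Publish the policy

$$\psi_\vartheta(u)+Q'T(aQ^\top u+\varphi),$$

define the signs as before, and use

$$\hat M=-\frac ma\sum_js_j\,q_jq_j'^{\top},\qquad \|\hat M\|=2m/\mu.$$

The added term takes the place of $\nabla\rho$. It is $\mu/2$-Lipschitz, so the perturbed dynamics contract by $1-\gamma/2$. This gives Assumption 2.4 with $\tau=2/\gamma$, where $u^*$ is now the steady state.

Comparing fixed points gives (F1). By uniqueness of fixed points, a steady state under any policy $\psi$ satisfies $u=U(\theta,\psi(u)-\psi_\theta(u))$, which replaces (F2).

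Apply Lemma A.1 with $W(\xi)=aQ^\top U(\theta,Q'\xi)$. Then $p=Q'\xi$ is Gaussian and independent of $(Q,Q')$, and $\mathbb E[s_j\mid Q,Q',p]=-a\,q_j^\top M(p)q_j'$. Therefore

$$\mathbb E[\hat M\mid p]=m\sum_j\mathbb E[q_jq_j^\top]\,M(p)\,\mathbb E[q_j'q_j'^\top]=M(p).$$

This replaces the only step that used (F3). All other proofs are unchanged. ∎

## Appendix B. Proofs of the Upper Bounds

### B.1 Proof of Theorem 2.1

*(a)* We follow the mini-batch analyses of [GLZ16, QLX18]. Let $E_k=\bar g_k-\nabla f(\theta_k)$. The terms $\zeta$ are martingale differences, and $\|\nabla f^r-\nabla f\|\le Lr$. So Lemma 2.1 gives

$$(\mathbb E\|E_k\|^2)^{1/2}\le\Gamma/\sqrt J+b+Lr\le\sqrt\epsilon/5.$$

On a set of diameter $D$, $t$ Frank–Wolfe steps minimize a convex $2L$-smooth function to within $4LD^2/(t+2)$ [Jag13, Theorem 1]. In both versions of the algorithm, therefore, $S_k(\theta_{k+1})\le\min_\Theta S_k+\epsilon/(24L)$.

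Smoothness and Young's inequality give

$$f(\theta_{k+1})\le f(\theta_k)+S_k(\theta_{k+1})+\frac{\|E_k\|^2}{2L}.$$

Put $z=-\mathcal G(\theta_k)/(2L)$. Then $\theta_k+z\in\Theta$, and the projection inequality gives $\langle\nabla f(\theta_k),z\rangle\le-2L\|z\|^2$. Hence

$$\min_\Theta S_k\le S_k(\theta_k+z)\le-\frac L2\|z\|^2+\frac{\|E_k\|^2}{2L}.$$

Combining these bounds,

$$\|\mathcal G(\theta_k)\|^2\le8L\big(f(\theta_k)-f(\theta_{k+1})\big)+8\|E_k\|^2+\epsilon/3.$$

Averaging over $k$ yields $\mathbb E\|\mathcal G(\hat\theta)\|^2\le8L\Delta/K+8\epsilon/25+\epsilon/3\le\epsilon$.

*(b)* We use the online-to-nonconvex conversion of [CMO23]. Take probes of accuracy $(r,b)$, and set

$$r=\min\{1/2,\ \sigma/2,\ \Delta/\Gamma\},\qquad \varsigma=\frac{\sigma}{2J},\qquad K=\Big\lceil\frac{8\Delta}{\sigma\sqrt\epsilon}\Big\rceil.$$

Run $K$ blocks of $J$ steps, starting from $\theta_0$. In step $i$, set $\theta_i=\theta_{i-1}+z_i$ and obtain a probe $g_i$ at a uniform point $\theta_i'$ of the segment $[\theta_{i-1},\theta_i]$. Let $z_{i+1}$ be the projection of $z_i-\varsigma g_i/(\Gamma\sqrt J)$ onto the ball of radius $\varsigma$. Each block starts with $z=0$.

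Within a block, the regret bound for online gradient descent gives

$$\mathbb E\sum_i\langle g_i,z_i\rangle\le-\varsigma\,\mathbb E\Big\|\sum_ig_i\Big\|+\varsigma\Gamma\sqrt J.$$

By Lemma 2.1,

$$\mathbb E[f^r(\theta_i)-f^r(\theta_{i-1})]=\mathbb E\langle\nabla f^r(\theta_i'),z_i\rangle\le\mathbb E\langle g_i,z_i\rangle+\varsigma b.$$

Let $Y$ be the block average of $\nabla f^r(\theta_i')$. The same lemma gives $\mathbb E\|\sum_ig_i\|\ge J\,\mathbb E\|Y\|-\Gamma\sqrt J-Jb$. So the block decreases $\mathbb Ef^r$ by at least

$$\frac\sigma2\Big(\mathbb E\|Y\|-\frac{2\Gamma}{\sqrt J}-2b\Big).$$

The total decrease is at most $\Delta+\Gamma r\le2\Delta$. For a uniformly random block, therefore,

$$\mathbb E\|Y\|\le\frac{4\Delta}{\sigma K}+\frac{2\Gamma}{\sqrt J}+2b\le\sqrt\epsilon.$$

Let $\hat\theta$ be the starting point of that block. The vector $Y$ is an average of gradients of $f$ at points within $\sigma/2+r\le\sigma$ of $\hat\theta$. Thus $Y\in\partial_\sigma f(\hat\theta)$. ∎

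### B.2 Proof of Theorem 2.3

Let $\theta^*$ minimize $f$ on $\Theta$, and put $\chi_k=\mathbb E\|\theta_k-\theta^*\|^2$. The function $f^r$ is $\lambda$-strongly convex, with $\lambda=0$ in case (a). Expanding $\|\theta_k-\eta_kg_k-\theta^*\|^2$ and using Lemma 2.1 gives

$$\mathbb Ef(\theta_k)-f^*\le\frac{1-\lambda\eta_k}{2\eta_k}\chi_k-\frac{\chi_{k+1}}{2\eta_k}+\frac{\eta_k\Gamma^2}2+Db+2\Gamma r. \tag{6}$$

Passing from $f(\theta_k)$ to the observed loss adds at most $3\Gamma r$. For (a), sum (6) and apply Jensen's inequality.

For (b), we use the weights of [LSB12]. The first three terms on the right of (6) equal

$$\frac{\lambda(k-1)}4\chi_k-\frac{\lambda(k+1)}4\chi_{k+1}+\frac{\Gamma^2}{\lambda(k+1)}.$$

In the plain sum over $k$, every $\chi_k$ has a nonpositive coefficient, which gives the regret bound. After multiplication by $k$, the $\chi$ terms telescope and the last terms sum to at most $N\Gamma^2/\lambda$. Divide by $N(N+1)/2$ and apply Jensen's inequality. ∎

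## Appendix C. Proof of Theorem 2.4

*(a)* Write $u=(u_1,u')\in\mathbb R\times\mathbb R^d$, and let $\Theta$ be the unit ball. Take

$$h_\theta(u)=\langle\theta,u'\rangle,\qquad F=\frac\lambda2\|\theta\|^2-u_1.$$

An agent has cost $c(u)=\frac12(u-z)^\top M_\beta^{-1}(u-z)$, where

$$z\sim N(0,mI_m),\qquad M_\beta=\begin{pmatrix}3/4&\beta^\top\\ \beta&\frac34I_d\end{pmatrix},\qquad \beta\in[-\gamma,\gamma]^d,\qquad \gamma=\frac{\lambda}{4\sqrt d}.$$

Since $\|\beta\|\le1/4$, we have $\frac12I\preceq M_\beta\preceq I$, and the assumptions hold. Moreover $f(\theta)=\frac\lambda2\|\theta\|^2-\langle\beta,\theta\rangle$, so

$$f(\theta)-f^*=\frac{\|\lambda\theta-\beta\|^2}{2\lambda}. \tag{7}$$

The response to an allowed score $H$ satisfies $z=u-M_\beta\nabla H(u)$, and the right side is a bi-Lipschitz bijection in $u$. If $\phi$ is the density of $z$, then $u$ has density

$$p_\beta(u)=\phi\big(u-M_\beta\nabla H(u)\big)\det\big(I-M_\beta\nabla^2H(u)\big).$$

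The derivative $\dot M$ of $M_\beta$ in any unit direction has spectral norm $1$ and nuclear norm $2$. The corresponding derivative of $\log p_\beta(u)$ is

$$\frac1mz^\top\dot M\nabla H-\operatorname{tr}\big(\dot M\,\nabla^2H\,(I-M_\beta\nabla^2H)^{-1}\big).$$

Since $\|\nabla^2H\|\le\frac12$, it follows that

$$\|\nabla_\beta\log p_\beta(u)\|\le\frac{\|z\|}m\sup\|\nabla H\|+2.$$

The vector $z$ is independent of $H$, and $\mathbb E\|z\|^2=m^2$. So each sample has $\mathbb E\|\nabla_\beta\log p_\beta\|^2\le16$.

Include the learner's random seed in the transcript. The likelihood is then a product of $N$ densities of the above form. Their logarithmic derivatives are martingale differences: differentiation under the integral is valid because $\nabla H$ is bounded and $\phi$ is Gaussian. Hence the Fisher information $\mathcal J(\beta)$ of the transcript has trace at most $16N$.

Give the coordinates of $\beta$ independent priors with density $\gamma^{-1}\cos^2(\pi x/(2\gamma))$ on $[-\gamma,\gamma]$. The prior information $\mathcal J_0$ has trace $d\pi^2/\gamma^2=16\pi^2d^2/\lambda^2\le16\pi^2N$. The multivariate van Trees inequality [GL95] states that every estimator $\hat\beta$ satisfies

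$$\mathbb E\|\hat\beta-\beta\|^2\ge\frac{d^2}{\mathbb E\operatorname{tr}\mathcal J(\beta)+\operatorname{tr}\mathcal J_0}.$$

Apply it to $\hat\beta=\lambda\hat\theta$. The claim follows from (7) and $32(1+\pi^2)<350$.

*(b)* We realize the classical two-point construction for noisy function values [PT90] with strategic agents. Let $\Theta=[-1,1]$, $F=\theta^2/2-\theta/2+u$ and $\eta=\frac12N^{-1/4}$. An agent's cost is the conjugate of a function $V_\pm$ with

$$V_\pm'(p)=z+\frac p2\pm\frac{\eta^2}2\sin\frac p\eta,\qquad z\sim N(0,1).$$

Since $\frac14\le V_\pm''\le\frac34$, the cost is $1$-strongly convex. The response to $h_\theta$ is $V_\pm'(\theta)$, so

$$f_\pm(\theta)=\frac{\theta^2}2\pm\frac{\eta^2}2\sin\frac\theta\eta,\qquad \frac12\le f_\pm''\le\frac32.$$

We have $f_++f_-\ge0$, and Taylor's formula gives $f_\pm(\mp\eta/3)\le-\eta^2/12$. At every $\theta$, the two excess risks therefore sum to at least $\eta^2/6$.

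Each sample is Gaussian with unit variance, and its two possible means differ by at most $\eta^2$. The Kullback–Leibler divergence between the transcripts is thus at most $N\eta^4/2=1/32$. By Pinsker's inequality, their total variation distance is at most $1/8$. So one of the two expected excess risks is at least

$$\frac12\cdot\frac78\cdot\frac{\eta^2}6=\frac7{384\sqrt N}\ge\frac1{55\sqrt N}.\qquad∎$$

## References

- [ACD+23] Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. *Math. Program.*, 2023.
- [CMJ26] E. M. Chayti, A. Mirrokni, M. Jaggi. Partially informed stochastic optimization via zeroth-order residual tracking. arXiv:2610.13871.
- [CMO23] A. Cutkosky, H. Mehta, F. Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. ICML 2023.
- [CMS11] K. Chaudhuri, C. Monteleoni, A. Sarwate. Differentially private empirical risk minimization. *JMLR*, 2011.
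- [DRSWW18] J. Dong, A. Roth, Z. Schutzman, B. Waggoner, Z. S. Wu. Strategic classification from revealed preferences. EC 2018.
- [DXD26] S. Du, M. Xie, R. Dong. Trust-region optimization for performative prediction without response modeling. arXiv:2611.31492.
- [FKM05] A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting. SODA 2005.
- [GL95] R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
- [GLZ16] S. Ghadimi, G. Lan, H. Zhang. Mini-batch stochastic approximation methods for nonconvex stochastic composite optimization. *Math. Program.*, 2016.
- [HKP20] H.-Y. Huang, R. Kueng, J. Preskill. Predicting many properties of a quantum system from very few measurements. *Nature Physics*, 2020.
- [HMPW16] M. Hardt, N. Megiddo, C. Papadimitriou, M. Wootters. Strategic classification. ITCS 2016.
- [HT25] Y. Hikima, A. Takeda. Zeroth-order gradient estimators for stochastic problems with decision-dependent distributions. Preprint, 2025.
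- [IYZ21] Z. Izzo, L. Ying, J. Zou. How to learn when data reacts to your model: performative gradient descent. ICML 2021.
- [Jag13] M. Jaggi. Revisiting Frank–Wolfe: projection-free sparse convex optimization. ICML 2013.
- [LLW24] H. Liu, Q. Li, H.-T. Wai. Two-timescale derivative free optimization for performative prediction with Markovian data. ICML 2024.
- [LSB12] S. Lacoste-Julien, M. Schmidt, F. Bach. A simpler approach to obtaining an $O(1/t)$ convergence rate for the projected stochastic subgradient method. Preprint, 2012.
- [LW22] Q. Li, H.-T. Wai. State dependent performative prediction with stochastic approximation. AISTATS 2022.
- [LWYL26] C. Liu, Z. Wan, H. Ye, J. C. S. Lui. Stochastic non-smooth non-convex optimization with decision-dependent distributions. arXiv:2605.06549.
- [MCSRM23] C. Maheshwari, J. Cheng, S. S. Sastry, L. Ratliff, E. Mazumdar. Follower agnostic methods for Stackelberg games. arXiv:2302.01421.
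- [MPZ21] J. Miller, J. Perdomo, T. Zrnic. Outside the echo chamber: optimizing the performative risk. ICML 2021.
- [PT90] B. Polyak, A. Tsybakov. Optimal order of accuracy of search algorithms in stochastic optimization. *Probl. Inf. Transm.*, 1990.
- [PZMH20] J. Perdomo, T. Zrnic, C. Mendler-Dünner, M. Hardt. Performative prediction. ICML 2020.
- [QLX18] C. Qu, Y. Li, H. Xu. Non-convex conditional gradient sliding. ICML 2018.
- [RBG22] A. Roy, K. Balasubramanian, S. Ghadimi. Constrained stochastic nonconvex optimization with state-dependent Markov data. NeurIPS 2022.
- [RUW16] A. Roth, J. Ullman, Z. S. Wu. Watch and learn: optimizing from revealed preferences feedback. STOC 2016.
- [Sae10] E. Saez. Do taxpayers bunch at kink points? *AEJ: Economic Policy*, 2010.
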